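\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\def\D{\mathbf{D}^{\mathrm b}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\cL{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\cP{\mathcal P}
\def\R{\mathcal R}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\Y{\mathcal Y}
\def\P{\mathbb P}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\bW}{\overline W}
\newcommand{\bl}{\bar\lambda}
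\newcommand{\hV}{\widehat{\V}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LGr}{\operatorname{LGr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\HH}{\operatorname{HH}}

\title{K3 categories of K\"uchle fourfolds of type c5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of a general K\"uchle fivefold of type c5 has a rectangular Lefschetz decomposition, as predicted by Kuznetsov. It is given by a full exceptional collection of twelve vector bundles. Six of them are tautological, and the other six are twists of three rank two bundles built from the conic pencils on a sextic del Pezzo surface. It follows that the residual category of every smooth hyperplane section is a K3 category. Finally, we show that a very general such category does not come from a twisted K3 surface, a cubic fourfold or a Gushel--Mukai fourfold.
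\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth Fano variety with $\omega_X\cong\O_X(-m)$. A \textit{rectangular Lefschetz decomposition} of $X$ is a semiorthogonal decomposition
\begin{equation*}
\D(X)=\langle \B,\B(1),\dots,\B(m-1)\rangle .
\end{equation*}
If $M\subset X$ is a smooth divisor in $|\O_X(d)|$ and $d$ divides $m$, then \cite[Theorem 3.5]{kuzcy} gives
\begin{equation}\label{cythm}
\D(M)=\langle \A_M,\B,\dots,\B(m-d-1)\rangle,\qquad \mathbb S_{\A_M}\cong[\dim X+1-2m/d],
\end{equation}
where $\B$ is embedded by restriction and $\mathbb S_{\A_M}$ is the Serre functor of the \textit{residual category} $\A_M$. We call $\A_M$ a \textit{K3 category} if its Serre functor is $[2]$ and its Hochschild homology is that of a K3 surface. To our knowledge, the only Fano fourfolds of Picard rank one known to carry a K3 category are cubic fourfolds \cite{kuzcubic} and Gushel--Mukai fourfolds \cite{kp}. In this paper, we add a third family.

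Let $W$ be a vector space of dimension $7$ and let $\U$ be the tautological subbundle on $\Gr(3,W)$. A $4$-form $\lambda$ and a $2$-form $\mu$ on $W$ define a section of $\U^\perp(1)\oplus\Lambda^2\U^\vee$, with zero scheme
\begin{equation}\label{xdef}
X=\{U\in\Gr(3,W)\mid \lambda(\Lambda^3U,-)=0,\ \mu|_U=0\}.
\end{equation}
For general $(\lambda,\mu)$ this is a smooth fivefold with $\omega_X\cong\O_X(-2)$, called a \textit{K\"uchle fivefold of type c5}. Its smooth hyperplane sections $M$ are the \textit{K\"uchle fourfolds of type c5}. By \cite{kuchle}, their non-zero Hodge numbers are
\begin{equation}\label{hodge}
h^{0,0}=h^{1,1}=h^{3,3}=h^{4,4}=1,\qquad h^{3,1}=h^{1,3}=1,\qquad h^{2,2}=24.
\end{equation}

Three families in K\"uchle's list have a Hodge structure of K3 type. Kuznetsov showed in \cite{kuzpic} that two of them consist of blow-ups, of $(\P^1)^4$ along a K3 surface and of a cubic fourfold along a Veronese surface, so they give no new categories. For the remaining family c5, he predicted in \cite{kuzc5} that $X$ has a rectangular Lefschetz decomposition and that $M$ has a new K3 category. As evidence, he described a birational model of $X$ and proved that the Chow motive of $X$ is of Lefschetz type. The existence of the decomposition was left open there, and is also recorded as open in \cite{ms}. We construct it.

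{\renewcommand{\thetheorem}{\ref{main1}}
\begin{theorem}
Let $X$ be a general K\"uchle fivefold of type c5. There are vector bundles $\E_1,\E_2,\E_3$ on $X$ of rank $2$ and determinant $\O_X(-1)$ such that
\begin{equation*}
\D(X)=\langle\B,\B(1)\rangle,\qquad \B=\langle\E_1,\E_2,\E_3,\U,\O_X,\U^\vee\rangle,
\end{equation*}
and the twelve bundles form a full exceptional collection.
\end{theorem}
}
{\renewcommand{\thetheorem}{\ref{main2}}
\begin{theorem}
For every smooth hyperplane section $M\subset X$, we have $\D(M)=\langle\A_M,\B\rangle$ where $\A_M$ is a K3 category.
\end{theorem}
}
These K3 categories are indeed new. Write $N(\A_M)$ for the numerical Grothendieck group with the pairing $-\chi$.
{\renewcommand{\thetheorem}{\ref{main3}}
\begin{theorem}
The lattice $N(\A_M)$ contains $\langle2\rangle\oplus\langle4\rangle$. If $M\subset X$ is very general, then this sublattice has finite index, and $\A_M$ is not equivalent to the derived category of any twisted K3 surface, nor to the K3 category of any cubic or Gushel--Mukai fourfold.
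\end{theorem}
}
This complements the recent proof by Benedetti, Fay, Gu\'er\'e, Manivel and Perrin that a very general K\"uchle fourfold of type c5 is irrational \cite{bfgmp}. The word ``general'' in Theorem \ref{main1} refers to the explicit open conditions of Definition \ref{gendef}. We do not treat smooth fivefolds for which these conditions fail.

Tautological bundles cannot form a full exceptional collection on $X$, because $H^4(X,\ZZ)$ has rank $4$ while $H^4(\Gr(3,W),\ZZ)$ has rank $2$. The main task is therefore to find the bundles $\E_i$. We now explain where they come from.

Reducing $W$ modulo the kernel of $\mu$ gives a symplectic space $\bW$ of dimension $6$ and a birational map from $X$ to a hyperplane section $Y$ of $\LGr(3,\bW)$. By \cite{kuzc5}, this map is resolved by two smooth blow-ups $X\xleftarrow{\sigma}\tX\xrightarrow{\pi}Y$. The center of $\sigma$ is a flag threefold, and the center of $\pi$ is a $\P^1$-bundle over a sextic del Pezzo surface $S$. Each of the three conic pencils on $S$ defines an elementary modification of $\O_{\tX}^{\oplus2}$ along the exceptional divisor of $\pi$. We show in Proposition \ref{bundleprop} that a twist of this modification is trivial on the fibers of the \textit{other} contraction $\sigma$, and so descends to a bundle $\E_i$ on $X$. The device of modifying a bundle along a divisor so that it descends is used for quadric surface bundles in \cite{kuzline} and \cite[\S5]{xie}.

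Once the bundles are in hand, we prove semiorthogonality by pushing forward to $Y$. We prove fullness by pushing a generating set of $\D(\tX)$ forward to $X$.

\medskip
\noindent{\bf Convention.}
We work over $\CC$. Push-forwards and pull-backs are derived, and pull-backs of bundles and divisor classes are often left out of the notation. Projective bundles parametrize lines. A sheaf is \textit{acyclic} if all its cohomology groups, including $H^0$, vanish.

\section{Blow-ups, skew forms and their zero loci}\label{presec}
In this section, we collect the facts on blow-ups that we need, state the generality conditions, and introduce three varieties attached to $(\lambda,\mu)$.

\subsection{Blow-ups and elementary modifications}
Let $f\colon\widetilde T\to T$ be the blow-up of a smooth projective variety along a smooth subvariety $\Delta$ of codimension $2$, with exceptional divisor $B$. Then
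\begin{equation}\label{push}
\begin{gathered}
f_*\O\cong f_*\O(B)\cong\O_T,\qquad f_*\O(-B)\cong\I_\Delta,\\
f_*\O_B\cong\O_\Delta,\qquad f_*\O_B(B)=0,\qquad f_*\O_B(2B)\cong\det N_{\Delta/T}[-1].
\end{gathered}
\end{equation}
Let $\Phi\colon\D(\Delta)\to\D(\widetilde T)$ be pull-back to $B$ followed by push-forward. By \cite{orlov}, it is fully faithful and
\begin{equation}\label{orlovsod}
\D(\widetilde T)=\langle f^*\D(T),\Phi(\D(\Delta))\rangle.
\end{equation}

\begin{lemma}\label{desclem}
Let $\G$ be a vector bundle on $\widetilde T$. If $\G|_B$ is pulled back from $\Delta$, then $\G$ is the pull-back of a vector bundle on $T$.
\end{lemma}
\begin{proof}
For $\F\in\D(\Delta)$ we have $\Hom(\Phi(\F),\G)\cong\Hom_B(f^*\F,\G|_B(B)[-1])=0$ by (\ref{push}). Hence $\G\cong f^*\G_0$ for some $\G_0\in\D(T)$. As $f$ is surjective, all derived fibers of $\G_0$ sit in degree $0$, so $\G_0$ is a vector bundle.
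\end{proof}

\begin{lemma}[{\cite[Lemma 2.1]{kuzc5}}]\label{bllem}
Let $\varphi\colon\G\to\G'$ be a map of vector bundles of ranks $r+1$ and $r$ on $T$. Assume that $\varphi$ has rank at least $r-1$ everywhere and that its degeneracy scheme is $\Delta$. Then the zero scheme of $\O(-1)\to\G\to\G'$ in $\P_T(\G)$ is $\widetilde T$, and $\O(B)\cong\det\G^\vee\otimes\det\G'\otimes\O(-1)$.
\end{lemma}

An \textit{elementary modification} is an exact sequence $0\to\G\to\G'\to\cL\to0$, where $\G,\G'$ are vector bundles and $\cL$ is a line bundle on a smooth divisor $B$. Dualizing it and restricting it to $B$ give exact sequences
\begin{equation}\label{elem}
0\to\G'^\vee\to\G^\vee\to\cL^\vee(B)\to0,\qquad 0\to\cL(-B)\to\G|_B\to\G'|_B\to\cL\to0.
\end{equation}

\subsection{General pairs of forms}
Assume that $\mu$ has rank $6$ and let $w_0$ span its kernel. Then $\mu$ is a symplectic form on $\bW=W/\CC w_0$, and $\bl=\lambda(w_0,-)$ is a $3$-form on $\bW$. For a subspace $V\subset\bW$, we write $\widehat V\subset W$ for its preimage. Let
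\begin{equation*}
Y=\{V\in\LGr(3,\bW)\mid\bl|_V=0\}.
\end{equation*}

A general $3$-form $\bl$ determines a decomposition $\bW=A_1\oplus A_2$ into $3$-dimensional subspaces such that
\begin{equation}\label{split}
\bl=\pr_1^*\mathrm{vol}_1+\pr_2^*\mathrm{vol}_2,
\end{equation}
where $\pr_k\colon\bW\to A_k$ is the projection and $\mathrm{vol}_k$ is a volume form on $A_k$; see \cite[Lemma 3.1]{kuzc5}. Lift $\bW$ to a complement of $w_0$ in $W$. Restricting $\lambda$ and $\mu\wedge\mu$ gives two bilinear forms
\begin{equation*}
\beta_\lambda,\ \beta_\mu\colon\Lambda^2A_1\times\Lambda^2A_2\to\CC.
\end{equation*}
By (\ref{split}), they do not depend on the lift.

\begin{defn}\label{gendef}
The pair $(\lambda,\mu)$ and the fivefold $X$ are called \textit{general} if the following hold.
\begin{itemize}
\item[(G1)] The form $\mu$ has rank $6$ and $\bl$ is of the form (\ref{split}).
\item[(G2)] The pairing $\mu\colon A_1\times A_2\to\CC$ is perfect.
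\item[(G3)] The polynomial $\det(\beta_\lambda-t\beta_\mu)$ has degree $3$ and distinct roots $t_1,t_2,t_3$.
\item[(G4)] The form $\mu$ is non-zero on both kernels of each $\beta_\lambda-t_i\beta_\mu$. These kernels are lines in $\Lambda^2A_1$ and $\Lambda^2A_2$.
\item[(G5)] The schemes $X$ and $Y$ are smooth of dimension $5$.
\end{itemize}
\end{defn}

These conditions hold on a dense open set of pairs. Indeed, once $\mu$ is fixed, the decomposition $A_1\oplus A_2$ and the form $\beta_\lambda$ can be prescribed freely. Condition (G2) and the non-degeneracy of $\beta_\mu$ hold when $A_1,A_2$ are Lagrangian. They therefore hold for a general decomposition, for which also $\mu|_{A_k}\neq0$. The kernels in (G4) are spanned by an eigenbasis of $\beta_\mu^{-1}\beta_\lambda$ and by its dual basis, so (G3) and (G4) hold for general $\beta_\lambda$. Condition (G5) follows from Bertini's theorem.

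From now on, $(\lambda,\mu)$ is general. The index $k$ runs over $\{1,2\}$, and the indices $i,j$ run over $\{1,2,3\}$.

\subsection{Three auxiliary varieties}\label{auxsec}
By \cite[Lemma 3.2, Corollary 3.3]{kuzc5}, there are equalities of schemes
\begin{equation}\label{zeroloci}
\begin{split}
\{P\in\Gr(2,\bW)\mid\bl(\Lambda^2P,-)=0\}&=\P(A_1)\times\P(A_2),\\
\{R\in\Gr(4,\bW)\mid\bl|_R=0\}&=\Gr(2,A_1)\times\Gr(2,A_2),
\end{split}
\end{equation}
where a pair of subspaces is identified with its direct sum.

\medskip
\noindent\textit{The threefold $F$.}
Let $F\subset\P(A_1)\times\P(A_2)$ be the divisor $\{\mu=0\}$. By (G2), it is the flag variety of $\P^2$. Let $a_1,a_2$ be the two hyperplane classes, so that the tautological rank $2$ bundle on $F$ is
\begin{equation*}
\cP=\O_F(-a_1)\oplus\O_F(-a_2).
\end{equation*}
Both projections of $F$ are $\P^1$-bundles. Hence
\begin{equation}\label{facyclic}
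\O_F(n_1a_1+n_2a_2)\text{ is acyclic if }n_1=-1\text{ or }n_2=-1.
\end{equation}

\medskip
\noindent\textit{The surface $S$.}
Let $S\subset\Gr(2,A_1)\times\Gr(2,A_2)=\P(\Lambda^2A_1)\times\P(\Lambda^2A_2)$ be the zero scheme of $\beta_\lambda$ and $\beta_\mu$. By (G3), there are coordinates with $\beta_\mu=\sum x_iy_i$ and $\beta_\lambda=\sum t_ix_iy_i$. After rescaling the $y_i$, we get
\begin{equation*}
S=\{x_1y_1=x_2y_2=x_3y_3\}.
\end{equation*}
The degenerate members of the pencil spanned by $\beta_\lambda,\beta_\mu$ become
\begin{equation*}
\beta_i=x_jy_j-x_ly_l,\qquad\{i,j,l\}=\{1,2,3\},
\end{equation*}
and none of them is proportional to $\beta_\mu$. Thus $S$ is the smooth sextic del Pezzo surface. Each projection $S\to\P^2$ is the blow-up of the three coordinate points, which are the kernels in (G4).

Let $b_1,b_2$ be the two hyperplane classes and let $e_1,e_2,e_3$ be the exceptional curves of the first projection. Then $b_2=2b_1-\sum e_i$. Put
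\begin{equation*}
\kappa=b_1+b_2=-K_S,\qquad c_i=b_1-e_i.
\end{equation*}
The class $c_i$ defines the conic pencil $(x_j:x_l)=(y_l:y_j)$, and $H^\bullet(S,\O(c_i))=\CC^2$. We write $\R=\R_1\oplus\R_2$ for the tautological rank $4$ bundle on $S$, so that $A_k/\R_k\cong\O(b_k)$.

\begin{lemma}\label{slem}
(1) For $i\neq j$, we have $\Ext^\bullet(\O(c_i),\O(c_j))=0$.

(2) Each of the sets $\{\O(c_i),\O(b_k),\O(\kappa)\}_{i,k}$ and $\{\O,\O(-c_i),\O(-b_k)\}_{i,k}$ generates $\D(S)$.
\end{lemma}
\begin{proof}
(1) The push-forward of $\O(e_i-e_j)$ to $\P^2$ is the ideal sheaf of a point, which is acyclic.

(2) The inclusion $\O(c_i)\subset\O(b_1)$ has cokernel $\O_{e_i}$. The inclusions $\O(b_2)\subset\O(2b_1)$ and $\O(\kappa)\subset\O(3b_1)$ have cokernel $\bigoplus\O_{e_i}$. So the five bundles $\O(c_i),\O(b_k)$ generate $\O_{e_i}$, $\O(b_1)$ and $\O(2b_1)$. By (\ref{orlovsod}), adding either $\O(\kappa)$ or $\O$ gives all of $\D(S)$. In the second case, take duals.
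\end{proof}

\medskip
\noindent\textit{The fivefold $Y$.}
Let $\V$ be the tautological bundle on $Y$ and put $h=c_1(\V^\vee)$. Then $K_Y=-3h$, and $\mu$ gives an exact sequence
\begin{equation}\label{taut}
0\to\V\to\bW\otimes\O\to\V^\vee\to0.
\end{equation}
By \cite{samokhin} and \cite[Theorem 1.2 and \S6]{kuzhs}, the pair $(\O_Y,\V^\vee)$ is exceptional and
\begin{equation}\label{ysod}
\D(Y)=\langle\Y(-2h),\Y(-h),\Y\rangle,\qquad\Y=\langle\O_Y,\V^\vee\rangle.
\end{equation}
By (\ref{taut}), the category $\Y$ is also generated by $\V$ and $\O_Y$. In particular, $\V$ is exceptional, and
\begin{equation}\label{yacyclic}
\V,\quad\O_Y(-nh),\quad\V(-nh),\quad\V\otimes\V(-nh)\qquad(n=1,2)\quad\text{are acyclic.}
\end{equation}

\section{The birational model}\label{birsec}
In this section, we describe the birational map between $X$ and $Y$. Proposition \ref{birprop} is due to Kuznetsov \cite{kuzc5}. We include a proof because we need to follow the tautological bundles through it.

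The equation $\beta_\mu=0$ says that $\R$ is coisotropic. So $\N=\R/\R^\perp$ is a symplectic bundle of rank $2$ on $S$, where $\R^\perp\cong\O(-b_1)\oplus\O(-b_2)$ is the orthogonal with respect to $\mu$. Let
\begin{equation*}
Z=\P_S(\N)=\{(V,R)\in\LGr(3,\bW)\times S\mid V\subset R\}.
\end{equation*}
It maps to $Y$ because $\bl|_R=0$. On $Z$ we have exact sequences
\begin{equation}\label{vonz}
0\to\O(-b_1)\oplus\O(-b_2)\to\V\to\O(\kappa-h)\to0,
\end{equation}
\begin{equation}\label{euler}
0\to\O(\kappa-h)\to\N\to\O(h-\kappa)\to0.
\end{equation}
In particular, $h$ has degree $1$ on the fibers of $Z\to S$, and $\R/\V\cong\O(h-\kappa)$.

A $4$-dimensional $\mu$-isotropic subspace of $W$ has the form $\widehat V$ with $V$ Lagrangian. The tangent space at $\widehat V$ to the zero scheme of $\mu$ in $\Gr(4,W)$ is $\Sym^2V^\vee$, so this scheme is $\LGr(3,\bW)$. Define the scheme
\begin{equation*}
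\tX=\{(U\subset\widehat V)\in\Fl(3,4;W)\mid\lambda(\Lambda^3U,-)=0,\ \mu|_{\widehat V}=0\},
\end{equation*}
and put $H=c_1(\U^\vee)$.

\begin{prop}\label{birprop}
The maps $F\to X$, $P\mapsto\widehat P$, and $Z\to Y$ are closed embeddings, and the two projections of $\tX$ are the blow-ups along $F$ and $Z$:
\begin{equation*}
\begin{tikzcd}[column sep=small]
& E\arrow[hook]{r}\arrow{ld} & \tX\arrow{ld}[swap]{\sigma}\arrow{rd}{\pi} & D\arrow[hook']{l}\arrow{rd} &\\
F\arrow[hook]{r} & X & & Y & Z.\arrow[hook']{l}
\end{tikzcd}
\end{equation*}
The exceptional divisors $E$ and $D$ satisfy
\begin{equation}\label{classes}
H=h+E,\qquad h=D+E,\qquad H=2h-D.
\end{equation}
\end{prop}
\begin{proof}
On $X$, the form $\mu$ induces a map $\varphi\colon W/\U\to\U^\vee$, and $\tX$ is its zero scheme in $\P_X(W/\U)$. The image of $\mu\colon W\to W^\vee$ is $\bW^\vee$, so
\begin{equation*}
\coker\varphi\cong(W^\vee\otimes\O)/(\bW^\vee\otimes\O+\U^\perp).
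\end{equation*}
This is the structure sheaf of the subscheme $\{w_0\in U\}=X\cap\Gr(2,\bW)$, which equals $F$ by (\ref{zeroloci}). Lemma \ref{bllem} shows that $\sigma$ is the blow-up along $F$ and that $\O(E)\cong\hV/\U\cong\O(H-h)$.

Next, $\tX$ is the zero scheme in $\P_{\LGr(3,\bW)}(\Lambda^3\hV)$ of the map $\Lambda^3\U\subset\Lambda^3\hV\to W^\vee\otimes\O$ given by $\lambda$. Up to sign, the composition $\Lambda^3\hV\to W^\vee\otimes\O\to\hV^\vee$ is the equation of $Y$ times the canonical isomorphism $\Lambda^3\hV\cong\hV^\vee(-h)$. Hence $\tX$ lies over $Y$, and it is the zero scheme in $\P_Y(\Lambda^3\hV)$ of the induced map
\begin{equation*}
\psi\colon\Lambda^3\hV\to(\bW/\V)^\vee\cong\V.
\end{equation*}

Consider the scheme of pairs $V\subset R$, with $V\in Y$ and $\dim R=4$, such that $\psi^\vee$ kills the line $R/V$. It is the zero scheme of $\lambda|_{\widehat R}$ in $\P_{\LGr(3,\bW)}(\bW/\V)$. The latter variety is a $\P^1$-bundle over the hyperplane section $\{\mu\wedge\mu=0\}$ of $\Gr(4,\bW)$. By (\ref{zeroloci}), the condition $\lambda|_{\widehat R}=0$ cuts out the divisor $\{\beta_\lambda=0\}\subset\Gr(2,A_1)\times\Gr(2,A_2)$ in $\Gr(4,\bW)$. So our scheme of pairs is $Z$, and the fibers of $Z\to Y$ are the projective spaces $\P(\ker\psi^\vee)$.

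Suppose that the fiber over $V$ has positive dimension. Then $S$ contains a line of $\Gr(4,\bW)$ whose members intersect in $V$. It is one of the six lines on $S$, so one summand $R_k$ is constant along it, and $\Lambda^2R_k$ is one of the kernels in (G4). But $R_k\subset V$ is isotropic, contradicting (G4).

Thus $\psi$ has rank at least $2$ everywhere, $Z$ maps isomorphically onto its degeneracy scheme, and
\begin{equation}\label{cokerpsi}
\coker\psi\cong(\R/\V)^\vee\cong\O_Z(\kappa-h).
\end{equation}
Lemma \ref{bllem} shows that $\pi$ is the blow-up along $Z$ and that $D=3h-h-H$. This gives (\ref{classes}).
\end{proof}

We have $H|_F=a_1+a_2$, so $\det N_{F/X}$ is trivial by adjunction. The definitions give exact sequences
\begin{equation}\label{one}
0\to\O_F\to\U|_F\to\cP\to0,\qquad 0\to\cP\to\V|_E\to\O_E(E)\to0.
\end{equation}

\begin{lemma}\label{uvlem}
(1) We have $\sigma_*\V\cong\U$ and $\sigma_*(\V^\vee(E))\cong\U^\vee$.

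(2) There is an exact sequence on $X$
\begin{equation}\label{fres}
0\to\U\to\bW\otimes\O_X\to\U^\vee\to\O_F\to0.
\end{equation}
\end{lemma}
\begin{proof}
The vector $w_0$ gives a section of $\hV/\U\cong\O(E)$ with zero scheme $E$. Hence the map $\U\to\V$ and its dual fit into exact sequences
\begin{equation}\label{uv}
0\to\U\to\V\to\O_E(E)\to0,\qquad 0\to\V^\vee\to\U^\vee\to\O_E\to0.
\end{equation}
For (1), apply $\sigma_*$ to the first sequence and to the twist of the second one by $\O(E)$, and use (\ref{push}). For (2), apply $\sigma_*$ to (\ref{taut}) and to the second sequence.
\end{proof}

\section{Vector bundles of rank two}\label{bundlesec}
In this section, we construct the bundles $\E_i$. The $i$-th conic pencil gives an exact sequence $0\to\O(-c_i)\to\O^{\oplus2}\to\O(c_i)\to0$ on $S$. We pull it back to $D$ and define a rank $2$ bundle $\K_i$ on $\tX$ by the elementary modification
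\begin{equation}\label{kdef}
0\to\K_i\to\O_{\tX}^{\oplus2}\to\O_D(c_i)\to0.
\end{equation}

\begin{prop}\label{bundleprop}
There is a rank $2$ vector bundle $\E_i$ on $X$ such that
\begin{equation*}
\sigma^*\E_i\cong\K_i(-E),\qquad\E_i|_F\cong\cP,\qquad\det\E_i\cong\O_X(-1).
\end{equation*}
\end{prop}
\begin{proof}
We have $\det(\K_i(-E))\cong\O(-D-2E)\cong\O(-H)$. By Lemma \ref{desclem}, it is enough to show that $\K_i|_E\cong\cP\otimes\O_E(E)$.

On $E$, the projection $\pr_1\colon\V\to A_1\otimes\O$ kills the subbundle $\O(-a_2)\subset\cP$. The rank $2$ bundle $\V/\O(-a_2)$ has determinant $\O_E(E-a_1)$ by (\ref{one}). Taking $\Lambda^2$, and doing the same for $\pr_2$, we get maps
\begin{equation*}
r_k\colon\O_E(E-a_k)\to\Lambda^2A_k\otimes\O_E.
\end{equation*}
Define linear maps $p_k\colon\Lambda^2A_k\to\CC^2$ by $p_1(x)=(x_j,x_l)$ and $p_2(y)=(y_l,y_j)$, where $\{i,j,l\}=\{1,2,3\}$. Consider
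\begin{equation*}
\rho=(p_1r_1,\,p_2r_2)\colon\cP\otimes\O_E(E)\to\O_E^{\oplus2},\qquad\det\rho=\beta_i(r_1,r_2).
\end{equation*}

On the scheme $E\cap D$ we have $\V\subset\R_1\oplus\R_2$, so $r_k$ takes values in $\Lambda^2\R_k$. By the definition of the conic pencil, $p_k$ maps $\Lambda^2\R_k$ into $\O(-c_i)\subset\O^{\oplus2}$. Since $E$ and $D$ are distinct prime divisors, (\ref{kdef}) stays exact on $E$. Thus $\rho$ factors through a map
\begin{equation*}
\rho'\colon\cP\otimes\O_E(E)\to\K_i|_E.
\end{equation*}
Both sides have determinant $\O_E(2E-H)\cong\O_E(-D)$. So $\det\rho'$ is a constant, and it remains to find one point of $E$ where $\det\rho\neq0$.

The Lagrangian subspaces that contain a plane of $A_1$ or of $A_2$ form a set of dimension at most $3$, while $\pi$ is injective on the fourfold $E\setminus D$. So there is a point of $E\setminus D$ at which $V$ meets both $A_1$ and $A_2$ in a line. At this point $R_k=\pr_k(V)$ is a plane and $r_k$ spans $\Lambda^2R_k$. The space $R=R_1\oplus R_2$ contains $V$, so $\beta_\mu(r_1,r_2)=0$. The forms $\beta_\mu$ and $\beta_i$ span the pencil defining $S$. If $\beta_i(r_1,r_2)$ vanished too, we would have $R\in S$ and $V\in Z$, although the point is not on $D$. Hence $\det\rho\neq0$ there.
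\end{proof}

In particular, $\E_i^\vee\cong\E_i(1)$. We record the properties of $\E_i$ that will be used.

\begin{lemma}\label{elem2}
(1) We have $\sigma_*\K_i\cong\E_i$ and $\pi_*\sigma^*\E_i\cong\O_Y(-h)^{\oplus2}$.

(2) There are exact sequences
\begin{equation}\label{eond}
0\to\O_D(c_i-h)\to\E_i|_D\to\O_D(D-h-c_i)\to0,
\end{equation}
\begin{equation}\label{edual}
0\to\O(E)^{\oplus2}\to\sigma^*\E_i^\vee\to\O_D(h-c_i)\to0.
\end{equation}
\end{lemma}
\begin{proof}
We have $\K_i\cong\sigma^*\E_i(E)$ and $\sigma^*\E_i\cong\K_i(D-h)$. Part (1) follows from (\ref{push}), applied to $\sigma$ and, after twisting (\ref{kdef}) by $\O(D-h)$, to $\pi$. The sequences in (2) are twists of the sequences (\ref{elem}) for (\ref{kdef}).
\end{proof}

\section{K\"uchle fivefolds}\label{fivesec}
In this section, we prove Theorem \ref{main1}. Semiorthogonality comes first, and fullness is proved at the end.

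\begin{lemma}\label{vanlem}
(1) The following bundles on $X$ are acyclic:
\begin{gather*}
\E_i,\quad\U\otimes\E_i,\quad\U^\vee\otimes\E_i,\quad\E_i\otimes\E_j,\quad\U,\quad\U\otimes\U,\\
\O(-1),\quad\U(-1),\quad\U\otimes\U(-1),\quad\U^\vee\otimes\U(-1).
\end{gather*}

(2) The bundles $\O_X$, $\U$ and $\E_i$ are exceptional, and $\Ext^\bullet(\E_i,\E_j)=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
Let $\G$ be a vector bundle on $X$. Lemma \ref{uvlem} (1) gives
\begin{equation}\label{rule1}
H^\bullet(X,\U\otimes\G)\cong H^\bullet(\tX,\V\otimes\G)\cong H^\bullet(Y,\V\otimes\pi_*\sigma^*\G).
\end{equation}
If $\G$ and $\U\otimes\G$ are acyclic, then (\ref{fres}) gives
\begin{equation}\label{rule2}
H^\bullet(X,\U^\vee\otimes\G)\cong H^\bullet(F,\G|_F).
\end{equation}

\textit{Tautological bundles.} We have $\pi_*\sigma^*\O_X\cong\O_Y$ and $\pi_*\O(-H)\cong\O_Y(-2h)$. So $\O_X$ is exceptional, and $\U$, $\O(-1)$, $\U(-1)$ are acyclic by (\ref{rule1}) and (\ref{yacyclic}).

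Apply $\Ext^\bullet(\V,-)$ to the first sequence in (\ref{uv}). We have $\Ext^\bullet(\V,\V)=\CC$. By (\ref{one}) and (\ref{push}), also $\Ext^\bullet(\V,\O_E(E))=\CC$. The identity of $\V$ goes to the surjection in (\ref{uv}), so the map between these spaces is an isomorphism. Thus $\V^\vee\otimes\U$ is acyclic. By (\ref{taut}) so is $\V\otimes\U$, and by (\ref{rule1}) so is $\U\otimes\U$. Now (\ref{rule2}), (\ref{one}) and (\ref{facyclic}) give $\Ext^\bullet(\U,\U)\cong H^\bullet(F,\U|_F)=\CC$.

Next, tensor the first sequence in (\ref{uv}) with $\V(-H)$. The middle term $\V\otimes\V(D-2h)$ is acyclic by (\ref{push}) and (\ref{yacyclic}). By (\ref{one}) and (\ref{push}), the right term pushes forward to $\O_F(-a_1-a_2)[-1]$, so it is acyclic. Hence $\U\otimes\U(-1)$ is acyclic by (\ref{rule1}). The bundle $\U(-1)|_F$ is acyclic by (\ref{one}) and (\ref{facyclic}), so $\U^\vee\otimes\U(-1)$ is acyclic by (\ref{rule2}).

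\textit{The bundles $\E_i$.} By Lemma \ref{elem2} (1), (\ref{rule1}) and (\ref{yacyclic}), the bundles $\E_i$ and $\U\otimes\E_i$ are acyclic. Since $\E_i|_F\cong\cP$ is acyclic, so is $\U^\vee\otimes\E_i$ by (\ref{rule2}). Tensoring the sequence (\ref{kdef}) for $\K_j$ with $\E_i$, we get
\begin{equation*}
H^\bullet(X,\E_i\otimes\E_j)\cong H^\bullet(\tX,\E_i\otimes\K_j)\cong H^{\bullet-1}(D,\E_i|_D(c_j)).
\end{equation*}
In (\ref{eond}), the quotient has zero push-forward to $Z$ and the subbundle has zero push-forward to $S$. So the last group vanishes.

Finally, $\Ext^\bullet(\O_{\tX},\K_j)\cong H^\bullet(X,\E_j)=0$, and $\Ext^\bullet(\O_D(c_i),\O_{\tX})=0$ by (\ref{orlovsod}). Using (\ref{kdef}) twice, we obtain
\begin{equation*}
\Ext^\bullet(\E_i,\E_j)\cong\Ext^\bullet(\K_i,\K_j)\cong\Ext^\bullet_{\tX}(\O_D(c_i),\O_D(c_j))\cong\Ext^\bullet_S(\O(c_i),\O(c_j)).
\end{equation*}
This is $\CC$ for $i=j$, and it is zero otherwise by Lemma \ref{slem} (1).
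\end{proof}

\begin{prop}\label{excprop}
The sequence
\begin{equation}\label{coll}
\E_1,\ \E_2,\ \E_3,\ \U,\ \O_X,\ \U^\vee,\ \E_1(1),\ \E_2(1),\ \E_3(1),\ \U(1),\ \O_X(1),\ \U^\vee(1)
\end{equation}
is an exceptional collection.
\end{prop}
\begin{proof}
For the first six terms, we need Lemma \ref{vanlem} (2) and the acyclicity of $\U^\vee\otimes\E_i$, $\E_i$, $\U\otimes\E_i$, $\U$ and $\U\otimes\U$.

It remains to see that $\G^\vee\otimes\G'(-1)$ is acyclic whenever $\G,\G'$ are among the first six terms. Since $\omega_X\cong\O_X(-2)$, Serre duality allows us to interchange $\G$ and $\G'$. If $\G=\E_i$, the bundle is $\E_i\otimes\G'$. If neither $\G$ nor $\G'$ is one of the $\E_i$, then up to interchange the bundle is $\O(-1)$, $\U(-1)$, $\U\otimes\U(-1)$ or $\U^\vee\otimes\U(-1)$. All these cases are covered by Lemma \ref{vanlem} (1).
\end{proof}

For fullness we need two more kinds of elementary modifications along $D$.

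\begin{lemma}\label{mlem}
(1) Define $\M_k$ by $0\to\M_k\to A_k\otimes\O_{\tX}\to\O_D(b_k)\to0$, where the last map is the quotient by $\R_k$. Then $\sigma_*\M_k\cong\U$ and $\sigma_*(\M_k^\vee(E))\cong\U^\vee$.

(2) There is an exact sequence $0\to\V^\vee(E)\to\U(H)\to\O_D(2h-\kappa)\to0$.
\end{lemma}
\begin{proof}
(1) By symmetry, assume $k=1$. Since $\V|_D\subset\R$, the projection $\pr_1$ induces a map $g\colon\V\to\M_1$.

We claim that $\det g\neq0$. Otherwise $\pr_1^*\mathrm{vol}_1$ vanishes on every $V\in Y$, and by (\ref{split}) so does $\pr_2^*\mathrm{vol}_2$. Then every $V\in Y$ meets both $A_1$ and $A_2$, so it contains a plane belonging to $F$. This gives $Y=\pi(E)$, which is impossible as $\dim E=4$.

So $\det g$ is a non-zero section of $\O(h-D)\cong\O(E)$, and its divisor is $E$. As $E$ is smooth, the cokernel of $g$ is a line bundle $\cL$ on $E$. The kernel of $g|_E$ is the subbundle $\O(-a_2)$, because the two agree away from $D$. By (\ref{elem}), we get $\cL\cong\O_E(E-a_2)$ and exact sequences
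\begin{equation*}
0\to\V\to\M_1\to\O_E(E-a_2)\to0,\qquad0\to\M_1^\vee(E)\to\V^\vee(E)\to\O_E(E+a_2)\to0.
\end{equation*}
Both quotients are killed by $\sigma_*$, and we conclude by Lemma \ref{uvlem} (1).

(2) On $\tX$, the map $\psi$ factors through $\Lambda^3\hV/\Lambda^3\U\cong\Lambda^2\U(E)\cong\U^\vee(-h)$. The induced map of rank $3$ bundles has cokernel $\O_D(\kappa-h)$ by (\ref{cokerpsi}), so it is injective. We get an elementary modification
\begin{equation*}
0\to\U^\vee(-h)\to\V\to\O_D(\kappa-h)\to0.
\end{equation*}
Now dualize, twist by $\O(E)$ and use (\ref{classes}).
\end{proof}

\begin{theorem}\label{main1}
Let $X$ be a K\"uchle fivefold of type c5 that is general in the sense of Definition \ref{gendef}. Then the exceptional collection (\ref{coll}) is full. That is, there is a rectangular Lefschetz decomposition
\begin{equation*}
\D(X)=\langle\B,\B(1)\rangle,\qquad\B=\langle\E_1,\E_2,\E_3,\U,\O_X,\U^\vee\rangle.
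\end{equation*}
\end{theorem}
\begin{proof}
Let $\T\subset\D(\tX)$ be the triangulated subcategory of objects $\G$ with $\sigma_*\G\in\langle\B,\B(1)\rangle$. Since $\sigma_*\sigma^*$ is the identity, it suffices to prove that $\T=\D(\tX)$.

Combine (\ref{ysod}) with (\ref{orlovsod}) for $\pi$, and move the first two components to the right end with the inverse Serre functor. As $-K_{\tX}=3h-D$, we get
\begin{equation*}
\D(\tX)=\langle\Y,\Phi(\D(Z)),\Y(E),\Y(H)\rangle.
\end{equation*}
By (\ref{push}) and Lemma \ref{uvlem} (1), the functor $\sigma_*$ sends the bundles
\begin{equation*}
\V,\quad\O,\quad\O(E),\quad\V^\vee(E),\quad\V(H),\quad\O(H)
\end{equation*}
to $\U$, $\O_X$, $\O_X$, $\U^\vee$, $\U(1)$, $\O_X(1)$, respectively. So $\T$ contains $\Y$, $\Y(E)$ and $\Y(H)$. Since $\D(Z)=\langle\D(S),\D(S)(h)\rangle$, we are left with two copies of $\D(S)$.

For the copy $\D(S)(h)$, consider the exact sequences
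\begin{gather*}
0\to\O(E)\to\O(H-E)\to\O_D(h)\to0,\\
0\to\O(E)^{\oplus2}\to\sigma^*\E_i^\vee\to\O_D(h-c_i)\to0,\\
0\to A_k^\vee\otimes\O(E)\to\M_k^\vee(E)\to\O_D(h-b_k)\to0.
\end{gather*}
The first comes from (\ref{classes}), the second is (\ref{edual}), and the third is a twist of the dual of the sequence defining $\M_k$. The middle terms push forward to $\I_F(1)$, $\E_i(1)$ and $\U^\vee$. By (\ref{fres}), we have $\I_F(1)\in\B(1)$. So all the right terms lie in $\T$, and Lemma \ref{slem} (2) gives
\begin{equation}\label{onecopy}
\Phi(\D(S)(h))\subset\T.
\end{equation}

For the other copy, the sequences defining $\K_i$ and $\M_k$ show that $\O_D(c_i)$ and $\O_D(b_k)$ lie in $\T$, because $\sigma_*\K_i\cong\E_i$ and $\sigma_*\M_k\cong\U$. From (\ref{euler}) we get
\begin{equation*}
0\to\O_D(\kappa)\to\Phi(\N(h))\to\O_D(2h-\kappa)\to0.
\end{equation*}
The middle term lies in $\T$ by (\ref{onecopy}), and the right term lies in $\T$ by Lemma \ref{mlem} (2). Hence $\O_D(\kappa)\in\T$, and Lemma \ref{slem} (2) gives $\Phi(\D(S))\subset\T$.
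\end{proof}

\section{K\"uchle fourfolds}\label{foursec}
In this section, we apply Theorem \ref{main1} to a smooth hyperplane section $M\subset X$, and compare the resulting category with the known K3 categories of fourfolds.

\begin{theorem}\label{main2}
Let $X$ be a general K\"uchle fivefold of type c5 and let $M\subset X$ be any smooth hyperplane section. Then there is a semiorthogonal decomposition
\begin{equation*}
\D(M)=\langle\A_M,\E_1|_M,\E_2|_M,\E_3|_M,\U|_M,\O_M,\U^\vee|_M\rangle
\end{equation*}
in which the six bundles are exceptional and $\A_M$ is a K3 category.
\end{theorem}
\begin{proof}
Apply (\ref{cythm}) with $\dim X=5$, $m=2$ and $d=1$. This gives the decomposition and $\mathbb S_{\A_M}\cong[2]$. By (\ref{hodge}) and the Hochschild--Kostant--Rosenberg theorem, $\HH_\bullet(M)\cong\CC[2]\oplus\CC^{28}\oplus\CC[-2]$. Hochschild homology is additive, so $\HH_\bullet(\A_M)\cong\CC[2]\oplus\CC^{22}\oplus\CC[-2]$.
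\end{proof}

\begin{lemma}\label{gramlem}
On both $X$ and $M$, the Euler form on $(\E_1,\E_2,\E_3,\U,\O,\U^\vee)$ has the matrix
\begin{equation*}
G=\begin{pmatrix}
1&0&0&2&8&52\\
0&1&0&2&8&52\\
0&0&1&2&8&52\\
0&0&0&1&7&48\\
0&0&0&0&1&7\\
0&0&0&0&0&1
\end{pmatrix}.
\end{equation*}
\end{lemma}
\begin{proof}
Restriction to $M$ is fully faithful on $\B$, so we compute on $X$. For any bundle $\G$, the sequence (\ref{fres}) gives
\begin{equation}\label{chirule}
\chi(\G,\U^\vee)=6\chi(\G,\O)-\chi(\G,\U)+\chi(F,\G^\vee|_F).
\end{equation}
We have $\chi(F,\cP^\vee)=6$ and $\chi(F,\U^\vee|_F)=7$. Taking $\G=\O$ gives $\chi(\U,\O)=\chi(\O,\U^\vee)=7$. Taking $\G=\U$ gives $\chi(\U,\U^\vee)=42-1+7=48$.

The filtration $\R^\perp\subset\R\subset\bW\otimes\O_S$ gives $c_1(\N)=0$ and $c_2(\N)=b_1^2+b_2^2=2$. The push-forward of $\O_Z(h)$ to $S$ is $\N(\kappa)$. So for every divisor $L$ on $S$,
\begin{equation*}
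\chi(\O_Z(h+L))=2\chi(\O_S(\kappa+L))-2.
\end{equation*}
We have $\chi(\O_S(\kappa-c_i))=4$, and $\chi(\O_S(\kappa-c_i-b_k))=1$ because $\kappa-c_i-b_k$ is the class of a line. Now (\ref{edual}) gives $\chi(\E_i,\O)=2+6=8$.

By (\ref{taut}) and Lemma \ref{uvlem} (1), $\chi(\V(E))=6-7=-1$. By (\ref{vonz}), $\chi(\V|_Z(h-c_i))=0+0+4$. Tensoring (\ref{edual}) with $\V$, we get $\chi(\E_i,\U)=-2+4=2$. Finally, (\ref{chirule}) gives $\chi(\E_i,\U^\vee)=48-2+6=52$.
\end{proof}

\begin{theorem}\label{main3}
In the setting of Theorem \ref{main2}, the lattice $N(\A_M)$ contains $\langle2\rangle\oplus\langle4\rangle$. If $M$ is a very general hyperplane section of $X$, then $N(\A_M)$ has rank $2$, and $\A_M$ is not equivalent to the derived category of any twisted K3 surface, nor to the K3 category of any cubic or Gushel--Mukai fourfold.
\end{theorem}
\begin{proof}
The push-forward of $\O_F(H)$ to $\P(A_1)$ is the tangent bundle of $\P^2$, and every section of this bundle has a zero. So $M$ contains a fiber $\ell$ of $F\to\P(A_1)$, which is a line.

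Let $\xi_0,\xi_1\in K_0(M)$ be the classes of a point and of $\O_\ell(-1)$. Let $v_0,v_1\in N(\A_M)$ be their images under left mutation through $\B$. Put
\begin{equation*}
r=(2,2,2,3,1,3)^T,\qquad s=(1,1,1,1,0,-1)^T.
\end{equation*}
These are the ranks and the negatives of the degrees of the six generators of $\B$. Write $\chi(\B,\xi)$ and $\chi(\xi,\B)$ for the columns of Euler pairings of $\xi$ with these generators. Since $\omega_M\cong\O_M(-1)$, Serre duality gives
\begin{equation*}
\chi(\B,\xi_0)=\chi(\xi_0,\B)=r,\qquad\chi(\B,\xi_1)=s,\qquad\chi(\xi_1,\B)=s-r.
\end{equation*}
By Riemann--Roch, $\chi(\xi_p,\xi_q)=0$ for $p,q\in\{0,1\}$. Therefore
\begin{equation*}
-\chi(v_p,v_q)=\chi(\xi_p,\B)^T\,G^{-1}\,\chi(\B,\xi_q).
\end{equation*}
By Lemma \ref{gramlem}, we have $G^{-1}r=(8,8,8,-1,-20,3)^T$ and $G^{-1}s=(-3,-3,-3,0,7,-1)^T$. So the Gram matrix of $v_0,v_1$ is
\begin{equation*}
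\begin{pmatrix}34&-14\\-14&6\end{pmatrix}.
\end{equation*}
The classes $v_0+2v_1$ and $v_0+3v_1$ are orthogonal, with squares $2$ and $4$.

By Theorem \ref{main1}, $H^\bullet(X,\QQ)$ has dimension $12$ and consists of Hodge classes. As $b_2(X)=b_2(M)=1$, Poincar\'e duality gives $b_4(X)=4$. Write $H^4(M,\QQ)=H^4(X,\QQ)\oplus H^4_{\mathrm{van}}$, where the second summand is the vanishing cohomology. For very general $M$, the Hodge classes in $H^4_{\mathrm{van}}$ form a monodromy invariant subspace. It is a proper subspace because $h^{3,1}(M)=1$ and $h^{3,1}(X)=0$. The monodromy representation on $H^4_{\mathrm{van}}$ is irreducible \cite[Theorem 3.27]{voisin}, so this subspace is zero. Thus the Hodge classes of $M$ span a space of dimension $8$. Orthogonality to $\B$ imposes six independent conditions on it, so $N(\A_M)$ has rank $2$.

It follows that $N(\A_M)\otimes\QQ$ is a positive definite plane whose discriminant is $2$ modulo squares. On a twisted K3 surface, the class of a point is non-zero and isotropic. The numerical lattice of the K3 category of any cubic fourfold contains the root lattice $\mathrm A_2$, of discriminant $3$ \cite{at}. That of any Gushel--Mukai fourfold contains $\langle2\rangle\oplus\langle2\rangle$, of discriminant $4$ \cite{kp}. None of these can occur in $N(\A_M)$.
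\end{proof}

\begin{ex}
The structure sheaf of a smooth rational curve of degree $d$ on $M$ is numerically equivalent to $\xi_0+d\xi_1$. So the two orthogonal classes found above, of squares $2$ and $4$, are the projections to $\A_M$ of the numerical classes of a conic and of a twisted cubic.
\end{ex}

\end{document}
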